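\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\LL}{\bm{L}}
\newcommand{\bb}{\bm{b}}
\newcommand{\kk}{\bm{k}}
\newcommand{\pp}{\bm{p}}
\newcommand{\ee}{\bm{e}}
\newcommand{\zz}{\bm{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The Weil--Petersson limit of double-scaled SYK correlators,\\ uniformly in the topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\em Abstract.} The discrete volumes that Okuyama attached to the double-scaled SYK model tend to Weil--Petersson volumes as $q=e^{-\lambda}\to1$. Do and Norbury, and Giacchetto, Maity and Mazenc, proved this for a fixed topology and fixed limiting lengths. We determine the logarithm of the ratio of the two volumes up to a relative error $O(\lambda)$, uniformly in the genus, the number of boundaries and their lengths. It follows that the ratio tends to $1$ if and only if $\lambda\chi^3/(\chi+|\LL|)^2\to0$, where $-\chi$ is the Euler characteristic and $|\LL|$ is the total boundary length. The proof combines a positive expansion of the discrete volumes with the Hodge index theorem on fibre powers of the universal curve.

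\tableofcontents

\section{Introduction}

Okuyama~\cite{oku23} expressed the correlators of a matrix model for the double-scaled SYK model in terms of {\em discrete volumes} $N^q_{g,n}(\bb)$. Here $\bb=(b_1,\ldots,b_n)$ is a tuple of positive integers and $q=e^{-\lambda}$ with $\lambda>0$. The discrete volume vanishes unless $|\bb|=b_1+\cdots+b_n$ is even, which we assume throughout. For example,
\begin{equation}\label{eq:base}
N^q_{0,3}(\bb)=1,\qquad N^q_{1,1}(b)=\frac{b^2-4}{48}+\frac{\zeta_q(2)}{2},\qquad\text{where }\ \zeta_q(2m)=\sum_{k=1}^\infty\frac{q^{km}}{(1-q^k)^{2m}}.
\end{equation}
With $L=\lambda b$, the second formula gives
\begin{equation}\label{eq:example}
\lambda^2N^q_{1,1}(b)=\frac{L^2+4\pi^2}{48}-\frac\lambda4-\frac{\lambda^2}{16}+O(\lambda^3),
\end{equation}
and the first term is the Weil--Petersson volume $V_{1,1}(L)$.

In general, let $n\geq1$, $\chi=2g-2+n>0$ and $d=3g-3+n$. Mirzakhani~\cite{mir07} showed that the Weil--Petersson volume with boundary lengths $\LL=(L_1,\ldots,L_n)$ is
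\[
V_{g,n}(\LL)=\int_{\Mb_{g,n}}\exp(2\pi^2\kappa_1+\psi_{\LL}),\qquad\text{where }\ \psi_{\LL}=\frac12\sum_{i=1}^nL_i^2\psi_i.
\]
We always take $\LL=\lambda\bb$, and we study the ratio
\[
R=\frac{2^{\chi-1}\lambda^{2d}\,N^q_{g,n}(\bb)}{V_{g,n}(\LL)}.
\]
Okuyama conjectured that $R\to1$ as $\lambda\to0$ with $(g,n)$ and the limiting lengths fixed. This is Theorem~1.2 of Do and Norbury~\cite{do-nor-syk} and Theorem~C of Giacchetto, Maity and Mazenc~\cite{gmm}. Neither proof controls the dependence on $(g,n)$, so neither says how much of the genus expansion is described by Weil--Petersson volumes at a given small $\lambda$. We answer this question by estimating $R$ with nothing held fixed. Put
\[
\langle\alpha\rangle=\frac1{V_{g,n}(\LL)}\int_{\Mb_{g,n}}\alpha\,\exp(2\pi^2\kappa_1+\psi_{\LL}),\qquad
\Phi=\langle6\kappa_1-8\pi^2\kappa_2\rangle,\qquad D=\frac{\chi^3}{(\chi+|\LL|)^2}.
\]
We write $X\asymp Y$ if $X/Y$ lies between two absolute positive constants.

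\begin{theorem}\label{thm:main}
Fix $\Lambda>0$. For all $g$, $n$, $\bb$ and all $0<\lambda\leq\Lambda$,
\[
\log R=-\lambda\,\Phi\,\big(1+O(\lambda)\big),
\]
where the implied constant depends only on $\Lambda$. Moreover, $\Phi\asymp D$ for $(g,n)\neq(0,3)$.
\end{theorem}

For $(g,n)=(0,3)$, we have $R=1$ and $\Phi=0$. By \eqref{eq:example}, the error $O(\lambda)$ cannot be reduced. Nor can one take $\Lambda=\infty$: for $N^q_{1,1}(2)$ we have $\log R\sim-\lambda$ as $\lambda\to\infty$, while $\lambda^2\Phi$ stays bounded. The next theorem gives the exact range in which Okuyama's limit holds.

\begin{theorem}\label{thm:range}
There are absolute constants $C,c>0$ such that, for $\frac12\leq q<1$, $(g,n)\neq(0,3)$ and all $\bb$,
\[
e^{-C\lambda D}\leq R\leq e^{-c\lambda D}.
\]
Hence, along any sequence of such data, $R\to1$ if and only if $\lambda D\to0$, and $R\to0$ if and only if $\lambda D\to\infty$.
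\end{theorem}

Thus the limit holds uniformly in all lengths when $\chi=o(1/\lambda)$, and this condition is necessary when $|\LL|=O(\chi)$. In large genus, the transition is explicit.

\begin{corollary}\label{cor:genus}
Fix $n$ and let $\LL$ remain bounded. If $\lambda\to0$ and $g\to\infty$ at any relative rate, then
\[
\log R\sim-\Big(1-\frac6{\pi^2}\Big)\lambda g.
\]
\end{corollary}

Do and Norbury proved two further theorems in~\cite{do-nor-syk}. The first states that $N^q_{g,n}$ is a quasi-polynomial with coefficients in $\mathbb Q[\zeta_q(2),\zeta_q(4),\ldots]$. The second identifies the top degree part of $2^{\chi-1}N^q_{g,n}$ with their $q$-deformed Weil--Petersson volume $V^q_{g,n}$ of~\cite{do-nor-q}. We add positivity to the first and a uniform error bound to the second.

\begin{theorem}\label{thm:top}
For each $\bb$, the number $N^q_{g,n}(\bb)$ is a polynomial in $\zeta_q(2),\zeta_q(4),\ldots$ with non-negative rational coefficients. For $0<\lambda\leq\Lambda$, with an implied constant depending only on $\Lambda$,
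\[
2^{\chi-1}N^q_{g,n}(\bb)=V^q_{g,n}(\bb)\,\exp\big(O(\lambda^2D)\big).
\]
\end{theorem}

The quasi-polynomial structure goes back to Norbury and Scott~\cite{nor-sco13}, and a recursion in the variables $\bb$ appears in~\cite{gmm}. Alfinito and Beccaria~\cite{alf-bec} used quasimodularity to expand $\zeta_q(2m)$ at $q=1$ and to compute exponentially small corrections for fixed $(g,n)$. Ahmed, Naskar and Saraswat~\cite{ans} derived $V^q_{g,n}$ from the spectral edge of the model. For fixed $(g,n)$, the term $-\lambda\Phi$ follows easily from~\cite{do-nor-syk} and the expansions in~\cite{alf-bec}. The content of Theorem~\ref{thm:main} is its uniformity, which includes the range where $R$ is exponentially small. Khovanskii--Teissier inequalities were applied to $\psi$-classes by Schmitt~\cite{sch}, and to $\kappa$-classes, through fibre powers of the universal curve, by Liu and Xu~\cite{liu-xu26} and in~\cite{lor}. We use the same construction to prove a concentration inequality.

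Section~\ref{sec:background} collects the known results that we need. In Section~\ref{sec:discrete}, we bound the discrete volumes on both sides by continuous ones. In Section~\ref{sec:correction}, we estimate $\Phi$ and prove the concentration inequality. The theorems are deduced in Section~\ref{sec:limit}.

\section{Background}\label{sec:background}

We use without comment that $d\leq3\chi/2$ and $n\leq 3\chi$, and that $d\geq\chi/2$ for $(g,n)\neq(0,3)$. Integrals are over $\Mb_{g,n}$ unless stated otherwise, and $\ee_j$ denotes the $j$th unit vector.

\subsection{Okuyama's spectral curve}

In the normalisation of~\cite{do-nor-syk}, the discrete volumes are defined by topological recursion on
\[
x(z)=z+z^{-1},\qquad y(z)=\frac12(z-z^{-1})\prod_{k=1}^\infty\frac{(1-q^kz^2)(1-q^kz^{-2})}{(1-q^k)^2}.
\]
The correlation differentials are $W_{g,n}\prod_i\dd z_i/z_i$, where $W_{g,n}=\sum_{\bb}N^q_{g,n}(\bb)\prod_ib_iz_i^{b_i}$. Put $v=\frac12(z^{-1}-z)$ and $\xi=\frac12(z^{-1}+z)$, so that $\xi^2=1+v^2$. Near the branch points $z=\pm1$, we have
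\[
2y\,\dd x=\frac{4v^2}{K^q(v)}\frac{\dd z}z,\qquad K^q(v)=\exp\Big(\sum_{m=1}^\infty p^q_mv^{2m}\Big),\qquad p^q_m=\frac{4^m\zeta_q(2m)}m.
\]
Let $S=\{2,\ldots,n\}$ and let $\mathcal P$ denote the sum of the principal parts at $z=\pm1$. For $\chi\geq2$, the recursion reads
\begin{multline}\label{eq:TR}
W_{g,n}(z,\zz_S)\frac{\dd z}z=\mathcal P\bigg[\frac{K^q(v)}{4v^2}\Big(\sum_{j\in S}B(z,z_j)\,W_{g,n-1}(z,\zz_{S\setminus\{j\}})+W_{g-1,n+1}(z,z,\zz_S)\\
+\sum_{\substack{g_1+g_2=g\\I\sqcup J=S}}^{\text{stable}}W_{g_1,|I|+1}(z,\zz_I)\,W_{g_2,|J|+1}(z,\zz_J)\Big)\frac{\dd z}z\bigg],
\end{multline}
where $B(z,z_j)=zz_j\big((z-z_j)^{-2}+(1-zz_j)^{-2}\big)$. The base cases are \eqref{eq:base}, which also fix the sign convention. See~\cite[Section~3.1]{do-nor-syk} for this form of the recursion.

\subsection{Higher Mumford volumes}

Given a sequence $\pp=(p_1,p_2,\ldots)$, define $K_m$, $y_m$ and $s_m$ by
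\[
K(t)=\exp\Big(\sum_{m\geq1}p_mt^{2m}\Big)=\sum_{m\geq0}K_mt^{2m},\quad\ \frac1{K(t)}=\sum_{m\geq0}y_mt^{2m},\quad\ \exp\Big(-\sum_{m\geq1}s_mu^m\Big)=\sum_{m\geq0}(2m+1)!!\,y_mu^m.
\]
Define $F$ and its coefficients $A_g$ by
\[
F(\LL;\pp)=\int\exp\Big(\sum_{m\geq1}s_m\kappa_m+\psi_{\LL}\Big)=\sum_{\kk}A_g(\kk;\pp)\prod_{i=1}^n\frac{L_i^{2k_i}}{(2k_i+1)!}.
\]
We often omit $\pp$, and we set $A_g=0$ for unstable types or negative indices.

\begin{theorem}[Eynard~\cite{eyn11}; see also Liu and Xu~\cite{liu-xu09}]\label{thm:rec}
We have $A_0(0,0,0)=1$, $A_1(1)=\frac18$ and $A_1(0)=\frac18K_1$. For $\chi\geq2$, we have $A_g(k,\kk_S)=\sum_{m\geq0}K_m\,G_g(k+m,\kk_S)$, where
\begin{multline*}
G_g(k,\kk_S)=\sum_{j\in S}(2k_j+1)\,A_g(k+k_j-1,\kk_{S\setminus\{j\}})\\
+\frac12\sum_{a+a'=k-2}\Big(A_{g-1}(a,a',\kk_S)+\sum_{\substack{g_1+g_2=g\\I\sqcup J=S}}A_{g_1}(a,\kk_I)\,A_{g_2}(a',\kk_J)\Big).
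\end{multline*}
\end{theorem}

So $A_g(\kk)$ is a polynomial in $\pp$ with non-negative coefficients. It is homogeneous of degree $d-|\kk|$ for $\deg p_m=m$. Writing $c*\pp=(c^mp_m)_{m\geq1}$, we obtain $c^dF(\LL;\pp)=F(\sqrt c\,\LL;c*\pp)$.

The choice $\pp=\pp^q$ gives $V^q_{g,n}$~\cite[Section~4.2]{do-nor-syk}. The choice $p^{\mathrm{WP}}_m=4^m\zeta(2m)/m$ gives $K(t)=2\pi t/\sin2\pi t$ and $F=V_{g,n}$. We will also use
\[
U(c)=F(\LL;c*\pp^{\mathrm{WP}})=\int\exp(2\pi^2c\,\kappa_1+\psi_{\LL}),\qquad H(\delta)=F(\LL;\pp^{\mathrm{WP}}-\delta\ee_1),\qquad\Delta=\frac{U'(1)}{U(1)}=2\pi^2\langle\kappa_1\rangle.
\]
The series $\sum(2m+1)!!\,y_mu^m$ is the Gaussian integral $(2\pi u^3)^{-1/2}\int_{\mathbb R}t^2K(t)^{-1}e^{-t^2/2u}\,\dd t$. Multiplying $1/K$ by $e^{\delta t^2}$ therefore replaces $e^{-2\pi^2u}$ with $(1-2\delta u)^{-3/2}e^{-2\pi^2u/(1-2\delta u)}$. So the parameters of $H(\delta)$ are
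\begin{equation}\label{eq:s}
s_m(\delta)=(2\delta)^{m-1}\Big(2\pi^2-\frac{3\delta}m\Big).
\end{equation}
In particular,
\begin{equation}\label{eq:Phi}
\Phi=2\,\frac{\partial\log F}{\partial p_1}(\LL;\pp^{\mathrm{WP}}).
\end{equation}

\subsection{The Hodge index theorem}

Let $X$ be an irreducible projective variety of dimension $r$, let $T$ be a product of $r-2$ nef divisor classes, and put $Q(\alpha,\beta)=\int_X\alpha\beta T$. The Hodge index theorem states that if $Q(\kappa,\kappa)>0$, then the form
\begin{equation}\label{eq:hodge}
\widetilde Q(\alpha,\beta)=Q(\alpha,\kappa)Q(\beta,\kappa)-Q(\alpha,\beta)Q(\kappa,\kappa)
\end{equation}
on divisor classes is positive semi-definite. The Khovanskii--Teissier inequalities state that, for nef $\alpha,\beta$ and a product $T$ of $r-m$ nef classes, the sequence $\int_X\alpha^i\beta^{m-i}T$ is log-concave with no internal zeros. See~\cite[Section~1.6]{laz}. By passing to coarse spaces, both statements apply to the stacks below.

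The classes $\psi_i$ are nef and $\kappa_1$ is ample~\cite[Chapter~XIV]{acg}. Let $\mathcal C^r$ be the $r$-fold fibre power of the universal curve $\Mb_{g,n+1}\to\Mb_{g,n}$. It is flat over $\Mb_{g,n}$ with irreducible general fibre, so it is irreducible of dimension $d+r$. Let $\Psi_i$ be the pullback of $\psi_{n+1}$ from the $i$th factor. These classes are nef, and $\prod\Psi_i^{m_i+1}$ pushes forward to $\prod\kappa_{m_i}$, where $\kappa_0=\chi$. Hence all monomials in $\kappa$- and $\psi$-classes have non-negative integrals. Part (a) below is a case of the balancing inequalities of~\cite{liu-xu26,lor}.

\begin{lemma}\label{lem:nef}
\begin{enumerate}
\item[(a)] If $T$ is a monomial in $\kappa$- and $\psi$-classes, then $\chi\int\kappa_{a+b}T\leq\int\kappa_a\kappa_bT$.
\item[(b)] Every monomial of degree $d$ in the $\kappa$-classes has positive integral.
\item[(c)] The function $U$ is log-concave on $[0,\infty)$. In particular, $U(c)\leq U(1)e^{(c-1)\Delta}$.
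\end{enumerate}
\end{lemma}

\begin{proof}
Represent $T$ on a fibre power and add two more factors. The sequence $\int\Psi_1^i\Psi_2^{a+b+2-i}T$ is symmetric and log-concave with no internal zeros, so its term with $i=a+1$ is at least its term with $i=1$. This is (a). It reduces (b) to $\int\kappa_d=\int_{\Mb_{g,n+1}}\psi_{n+1}^{d+1}=1/(24^gg!)>0$. For (c), the Khovanskii--Teissier inequality for $\kappa_1$ and $2\pi^2c\,\kappa_1+\psi_{\LL}$ gives $UU''\leq(U')^2$.
\end{proof}

\section{Discrete volumes}\label{sec:discrete}

\subsection{A positive expansion}

For a positive integer $b$ with parity $\eps\in\{0,1\}$, put
\[
\varphi_k(b)=\prod_{j=1}^k\big(b^2-(2j-\eps)^2\big).
\]
If some factor is negative, then an earlier factor is zero. So $0\leq\varphi_k(b)\leq b^{2k}$.

\begin{proposition}\label{prop:positive}
For each $\bm\eps\in\{0,1\}^n$ with even sum, there are polynomials $\widetilde A^{\bm\eps}_g(\kk)$ in $\pp^q$ with non-negative rational coefficients such that
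\[
2^{\chi-1}N^q_{g,n}(\bb)=\sum_{\kk}\widetilde A^{\bm\eps}_g(\kk)\prod_{i=1}^n\frac{\varphi_{k_i}(b_i)}{(2k_i+1)!}\qquad\text{for }\bb\equiv\bm\eps\pmod2.
\]
They satisfy $A_g(\kk;\pp^q)\leq\widetilde A^{\bm\eps}_g(\kk)\leq A_g(\kk;\pp^q+2\ee_1)$.
\end{proposition}

\begin{proof}
Put $E_{k,\eps}(z)=\xi^\eps/(2v^{2k+2})$ for $k\in\mathbb Z$ and $\eps\in\{0,1\}$, and add parities modulo $2$. The binomial series gives
\[
E_{k,\eps}(z)=\sum_{b\geq1,\ b\equiv\eps}\frac{\varphi_k(b)}{(2k+1)!}\,b\,z^b\qquad\text{for }k\geq0.
\]
So we must show that $W_{g,n}=2^{1-\chi}\sum_{\bm\eps,\kk}\widetilde A^{\bm\eps}_g(\kk)\prod E_{k_i,\eps_i}(z_i)$, where $|\bm\eps|$ is even. For $\chi=1$, this holds with $\widetilde A=A$ by \eqref{eq:base}. We proceed by induction on $\chi$.

For $k\geq0$, the form $E_{k,\eps}\,\dd z/z$ has poles only at $z=\pm1$, so it is fixed by $\mathcal P$. For $k<0$, it is annihilated by $\mathcal P$. Next,
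\[
B(z,z_j)=\frac{(1+\xi\xi_j)(v^2+v_j^2)+2v^2v_j^2}{(v_j^2-v^2)^2}=\sum_{m\geq0}(2m+1)\frac{v^{2m}}{v_j^{2m+2}}\big(1+c_mv^2+\xi\xi_j\big),\qquad c_m=\frac{2m+2}{2m+1}.
\]
Using $\xi^2=1+v^2$, we obtain
\begin{align*}
\frac{E_{a,\eps'}(z)E_{a',\eps''}(z)}{4v^2}&=\frac18(1+\eps'\eps''v^2)\,E_{a+a'+2,\,\eps'+\eps''}(z),\\
\frac{B(z,z_j)E_{a,\eps'}(z)}{4v^2}&=\frac12\sum_{m\geq0}(2m+1)\Big[(1+c_mv^2)E_{a-m+1,\,\eps'}(z)E_{m,0}(z_j)+(1+\eps'v^2)E_{a-m+1,\,\eps'+1}(z)E_{m,1}(z_j)\Big].
\end{align*}
Substitute these into \eqref{eq:TR}. Relative to $2^{1-\chi}$, the normalisation contributes a factor $2$ to the first two types of term and a factor $4$ to the third. Given $\bm\eps$, the internal parities are determined in the first and third types. There are two choices of $(\eps',\eps'')$ in the second.

Thus $\widetilde A$ obeys the recursion of Theorem~\ref{thm:rec} with two changes. The term of genus $g-1$ is averaged over two parity choices, and in each term $K^q(t)$ is replaced by $(1+ct^2)K^q(t)$ for some rational $c\in[0,2]$. Coefficientwise, $1\leq1+ct^2\leq e^{2t^2}$. All the assertions follow by induction.
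\end{proof}

For instance, for $(g,n)=(1,2)$ and $\bm\eps=(0,0)$, the coefficients at $\kk=(2,0),(1,1),(1,0),(0,0)$ are $\frac58$, $\frac38$, $3\zeta_q(2)+\frac12$ and $7\zeta_q(2)^2+5\zeta_q(4)+3\zeta_q(2)$. This agrees with the formula for $N^q_{1,2}$ in~\cite{oku23,do-nor-syk}.

\subsection{Variation of the kernel}

\begin{lemma}\label{lem:variation}
Let $\pp$ depend on a parameter, with respect to which the derivative of $1/K(t)$ is $-t^2\eta(t)$. Then the derivative of $A_g(\kk)$ is
\[
\sum_{j\geq0}\gamma_j[\eta]\,G_g(j+2,\kk),\qquad\text{where }\ \sum_{j\geq0}\gamma_j[\eta]\,t^{2j}=K(t)\int_0^1\theta^4\eta(\theta t)\,\dd\theta.
\]
Consequently, if all $p_m\geq0$, then
\begin{equation}\label{eq:raise}
\frac{\partial A_g(\kk)}{\partial p_1}\geq\frac15\sum_{i=1}^n(2k_i+1)\,A_g(\kk+\ee_i).
\end{equation}
\end{lemma}

\begin{proof}
Write $s(u)=\sum s_mu^m$. Then $\partial s(u)/\partial y_m=-(2m+1)!!\,u^me^{s(u)}$. Let $\mathrm{pr}\colon\Mb_{g,n+1}\to\Mb_{g,n}$ forget a point labelled $0$. The standard relations
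\begin{equation}\label{eq:pullback}
\kappa_m=\mathrm{pr}^*\kappa_m+\psi_0^m,\qquad\psi_0\psi_i=\psi_0\,\mathrm{pr}^*\psi_i,\qquad\mathrm{pr}_*\psi_0^{m+1}=\kappa_m
\end{equation}
give $\partial A_g(\kk)/\partial y_m=-A_g(m+1,\kk)/(2m+3)$ for $m\geq1$. If $\eta=\sum\eta_mt^{2m}$, then the derivative of $A_g(\kk)$ is $\sum_m\eta_mA_g(m+2,\kk)/(2m+5)$. Theorem~\ref{thm:rec} turns this into the stated formula.

The derivative in $p_1$ corresponds to $\eta=1/K$. The series $K(t)/K(\theta t)=\exp\sum p_m(1-\theta^{2m})t^{2m}$ has non-negative coefficients, so $\gamma_j[1/K]\geq0$ and $\gamma_0[1/K]=\frac15$. Keeping only the first sum in $G_g(2,\kk)$ gives \eqref{eq:raise}.
\end{proof}

\subsection{Comparison with continuous volumes}

The polynomials $\varphi_k(b)$ may vanish, so they cannot be bounded below by $b^{2k}$ term by term. We interpolate between the two and use \eqref{eq:raise}.

\begin{proposition}\label{prop:sandwich}
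For all $0<q<1$, we have $0<2^{\chi-1}N^q_{g,n}(\bb)\leq F(\bb;\pp^q+2\ee_1)$ and
\[
\log\frac{2^{\chi-1}N^q_{g,n}(\bb)}{F(\bb;\pp^q)}\geq-\big(e^{10/(3p_1^q)}-1\big)\log\frac{F(\bb;e*\pp^q)}{F(\bb;\pp^q)}.
\]
\end{proposition}

\begin{proof}
The upper bound follows from Proposition~\ref{prop:positive}. For $0\leq\theta\leq1$, put
\[
w_{i,k}(\theta)=\frac1{(2k+1)!}\prod_{j=1}^k\max\big(b_i^2-\theta(2j-\eps_i)^2,\,0\big),\qquad Z(\theta;\pp)=\sum_{\kk}A_g(\kk;\pp)\prod_{i=1}^nw_{i,k_i}(\theta).
\]
Then $Z(0;\pp)=F(\bb;\pp)$ and $Z(1;\pp^q)\leq2^{\chi-1}N^q_{g,n}(\bb)$. The term $\kk=\bm0$ shows that $Z(\theta;\pp^q)>0$: it has non-negative coefficients and is positive at $\pp^{\mathrm{WP}}$.

The functions $w_{i,k}$ are continuous and piecewise polynomial, and the last factor in the product is the smallest. So for $k\geq1$, away from finitely many $\theta$,
\[
-w_{i,k}'\leq\frac{\sum_{j=1}^k4j^2}{2k(2k+1)}\,w_{i,k-1}=\frac{k+1}3\,w_{i,k-1}\leq\frac23(2k-1)\,w_{i,k-1}.
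\]
By \eqref{eq:raise}, $-\partial_\theta Z\leq\frac{10}3\partial_{p_1}Z$. Normalise the monomials of $Z(\theta;\pp^q)$ to a probability distribution. Then $p_1\partial_{p_1}\log Z$ is at most the mean degree in $\pp$. By Jensen's inequality, this mean is at most
\[
\log\frac{Z(\theta;e*\pp^q)}{Z(\theta;\pp^q)}\leq\log\frac{F(\bb;e*\pp^q)}{Z(\theta;\pp^q)}=:X(\theta).
\]
Hence $X'\leq10X/(3p_1^q)$, and $X(1)-X(0)\leq(e^{10/(3p_1^q)}-1)X(0)$. This gives the lower bound.
\end{proof}

\section{The first correction}\label{sec:correction}

In this section, $(g,n)\neq(0,3)$, the lengths $L_i$ are arbitrary positive numbers and $V=V_{g,n}(\LL)$. All implied constants are absolute.

\subsection{Order of magnitude}

\begin{proposition}\label{prop:size}
We have $\Phi\asymp\Delta\asymp D$.
\end{proposition}

\begin{proof}
We first compare $\Phi$ with $\Delta$. Clearly $\Phi\leq6\langle\kappa_1\rangle=3\Delta/\pi^2$. For the converse, apply Lemma~\ref{lem:variation} at $K(t)=2\pi t/\sin2\pi t$. In $|t|<1$, the only singularities of $K$ are simple poles at $\pm\frac12$. The variation of $c*\pp^{\mathrm{WP}}$ at $c=1$ has $\eta$ entire, so $\gamma_j[\eta]=O(4^j)$. The variation of $p_1$ has $\eta=1/K$, which is also entire, and $\int_0^1\theta^4K(\theta/2)^{-1}\dd\theta>0$. So $4^{-j}\gamma_j[1/K]$ has a positive limit. Each $\gamma_j[1/K]$ is positive, so $\gamma_j[1/K]\asymp4^j$. Since $G_g\geq0$, equation \eqref{eq:Phi} gives $\Delta=O(\Phi)$.

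Next, we bound $\Delta$ from above. We have $\Delta\leq d\leq3\chi/2$. Put $Y_j=\int_{\Mb_{g,n+1}}\psi_0^j\exp(\psi_{\LL})$, where the extra point is labelled $0$. By \eqref{eq:pullback}, $Y_1=\chi U(0)$ and $2\pi^2Y_2=U'(0)$. By the string equation, $Y_0$ is obtained from $U(0)$ by multiplying each monomial $\prod L_i^{2k_i}$ by
\[
\sum_{i=1}^n\frac{L_i^2}{2k_i+2}\geq\frac{|\LL|^2}{2d+2n}\geq\frac{|\LL|^2}{6\chi}.
\]
The Khovanskii--Teissier inequality for $\psi_0$ and $\psi_{\LL}$ gives $Y_0Y_2\leq Y_1^2$. By Lemma~\ref{lem:nef}(c),
\[
\Delta\leq\frac{U'(0)}{U(0)}\leq\frac{12\pi^2\chi^3}{|\LL|^2}.
\]
So $\Delta=O(D)$, since $D\asymp\min(\chi,\chi^3/|\LL|^2)$.

Finally, choose $\kk$ at random with probability proportional to the corresponding monomial of $V$. By homogeneity, $\E|\kk|=d-\Delta$. Equations \eqref{eq:Phi} and \eqref{eq:raise}, followed by H\"older's and Jensen's inequalities, give
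\[
\frac\Phi2\geq\frac15\,\E\sum_{i=1}^n\frac{(2k_i-1)2k_i(2k_i+1)}{L_i^2}\geq\frac65\,\E\sum_{i=1}^n\frac{k_i^3}{L_i^2}\geq\frac65\,\frac{(d-\Delta)^3}{|\LL|^2}.
\]
Thus either $\Delta\geq d/2$ or $\Phi\geq\frac3{10}d^3/|\LL|^2$. In both cases, $D=O(\Delta)$.
\end{proof}

\subsection{Concentration}

The aim of this subsection is the following bound. Its error term is linear in $\Delta$, as a variance should be, and this is the source of the uniformity in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:concentration}
There is an absolute constant $\delta_0>0$ such that, for $0\leq\delta\leq\delta_0$,
\[
\log\frac{H(\delta)}V\leq-\frac{\delta\Phi}2+O(\delta^2\Delta).
\]
\end{proposition}

Split the Weil--Petersson class as $\pi^2\kappa_1+\omega$, where $\omega=\pi^2\kappa_1+\psi_{\LL}$. For $0\leq2j\leq a\leq d$, put
\[
I_a(j)=\int\kappa_2^j\,\kappa_1^{a-2j}\,\omega^{d-a},\qquad\rho_a=\frac{I_a(1)}{I_a(0)},\qquad r_a=a(a-1)\rho_a,\qquad P_a=\frac{\pi^{2a}I_a(0)}{a!\,(d-a)!\,V},
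\]
with $\rho_0=\rho_1=0$. By Lemma~\ref{lem:nef}, $I_a(j)>0$ and
\begin{equation}\label{eq:crude}
\rho_a\leq\frac1\chi,\qquad r_a\leq\frac{3a}2.
\end{equation}
The numbers $P_a$ sum to $1$, and $\E$ now denotes expectation when $a$ has this distribution. We have
\begin{equation}\label{eq:means}
\nu:=\E a=\pi^2\langle\kappa_1\rangle=\frac\Delta2,\qquad\E r_a=\pi^4\langle\kappa_2\rangle.
\end{equation}
Since $\E x^a=U(\frac{1+x}2)/V$, Lemma~\ref{lem:nef}(c) gives
\begin{equation}\label{eq:poisson}
\E x^a\leq e^{\nu(x-1)}\quad\text{for }x>0,\qquad\operatorname{Var}a\leq\nu.
\end{equation}

The next lemma bounds the powers of $\kappa_2$ from above by the Hodge index theorem, and from below by the positivity in Theorem~\ref{thm:rec}.

\begin{lemma}\label{lem:powers}
\begin{enumerate}
\item[(a)] For $2j\leq a\leq d$, we have $\dfrac{I_a(j)}{(a-2j)!}\leq r_a^j\,\dfrac{I_a(0)}{a!}$.
\item[(b)] For $4\leq a\leq d$, we have $\dfrac{I_a(2)}{I_a(0)}\geq\rho_a^2-\dfrac{6\rho_a}{(a-2)(a-3)}$.
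\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $c=a-2j\geq4$. On $\mathcal C^{j+c-2}$, let $T$ be the product of $\omega^{d-a}$, of $\Psi_i^3$ for the first $j$ factors, and of $\Psi_i^2$ for the last $c-2$ factors. Let $\alpha$ be the sum of the last $c-2$ classes $\Psi_i$. Then
\begin{equation}\label{eq:gram}
Q(\kappa_1,\kappa_1)=I_a(j),\qquad Q(\alpha,\kappa_1)=(c-2)I_a(j+1),\qquad Q(\alpha,\alpha)\geq(c-2)(c-3)I_a(j+2),
\end{equation}
where we have dropped the non-negative terms $\Psi_i^2$ of $\alpha^2$. By \eqref{eq:hodge}, $I_a(j)I_a(j+2)\leq\frac{c-2}{c-3}I_a(j+1)^2$. So the positive numbers $w_j=I_a(j)/(a-2j)!$ satisfy
\[
\frac{w_jw_{j+2}}{w_{j+1}^2}\leq\frac{(c-2)^2}{c(c-1)}\leq1.
\]
Since $w_1/w_0=r_a$, part (a) follows.

(b) Let $a\leq c\leq d$, let $T$ be a monomial of degree $d-c$ in the $\psi$-classes, and put $J_j=\int\kappa_2^j\kappa_1^{c-2j}T$. We claim that
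\begin{equation}\label{eq:reverse}
J_1^2\leq J_0\Big(J_2+\frac{6J_1}{(a-2)(a-3)}\Big).
\end{equation}
By Lemma~\ref{lem:nef}(a), we may assume that $J_0>0$. Write $(c)_m=c(c-1)\cdots(c-m+1)$ and put
\[
r=(c)_2\frac{J_1}{J_0},\qquad r'=(c)_4\frac{J_2}{J_0},\qquad r''=\frac{(c)_3}{J_0}\int\kappa_3\kappa_1^{c-3}T.
\]
Lemma~\ref{lem:nef}(a) gives $r''\leq(c-2)r/\chi\leq3r/2$.

By Theorem~\ref{thm:rec}, $h=\int\exp(\sum s_m(\delta)\kappa_m)\,T$ is a polynomial with non-negative coefficients in $x=p_1/p_1^{\mathrm{WP}}=1-3\delta/(2\pi^2)$. Differentiating \eqref{eq:s}, we find that at $x=1$,
\[
\frac{h_x}h=c-\frac23r,\qquad\frac{h_{xx}}h=c(c-1)-\frac43cr+2r+\frac49r'+\frac89r''.
\]
The exponent of $x$ has non-negative variance, so
\[
0\leq\frac{h_{xx}+h_x}h-\frac{h_x^2}{h^2}=\frac49(r'-r^2)+\frac43r+\frac89r''.
\]
Hence $r'\geq r^2-6r$. Dividing by $(c)_4$ and using $(c)_2^2\geq(c)_4$ and $c\geq a$ gives \eqref{eq:reverse}.

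Now $\omega^{d-a}$ is a non-negative combination of the classes $\kappa_1^{c-a}T$. By the Cauchy--Schwarz inequality, \eqref{eq:reverse} passes to non-negative combinations. So it holds with $I_a(j)$ in place of $J_j$, which is (b).
\end{proof}

\begin{lemma}\label{lem:lipschitz}
Put $a_0=\lfloor\nu\rfloor$. Then $|r_a-r_{a_0}|=O(|a-a_0|)$ for $0\leq a\leq d$.
\end{lemma}

\begin{proof}
If $\nu<100$ or $|a-\nu|>\nu/2$, this follows from \eqref{eq:crude}. It remains to show that $r_a-r_{a-1}=O(1)$ when $\nu\geq100$, $|a-\nu|\leq\nu/2$ and $a\leq d$.

Use the form $Q$ of \eqref{eq:gram} with $j=0$ and $c=a$. It also satisfies
\[
Q(\omega,\kappa_1)=I_{a-1}(0),\qquad Q(\omega,\omega)=I_{a-2}(0),\qquad Q(\alpha,\omega)=(a-2)I_{a-1}(1).
\]
Take $\kappa=\kappa_1$ in \eqref{eq:hodge}, and divide $\widetilde Q(\alpha,\omega)^2\leq\widetilde Q(\alpha,\alpha)\widetilde Q(\omega,\omega)$ by $(a-2)^2I_a(0)^2I_{a-1}(0)^2$. This gives
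\begin{equation}\label{eq:step}
(\rho_a-\rho_{a-1})^2\leq\Big(\rho_a^2-\frac{a-3}{a-2}\,\frac{I_a(2)}{I_a(0)}\Big)\Big(1-\frac{I_a(0)I_{a-2}(0)}{I_{a-1}(0)^2}\Big),
\end{equation}
where both factors are non-negative. By Lemma~\ref{lem:powers}(b), the first factor is at most $\rho_a^2/(a-2)+6\rho_a/(a-2)^2$. This is $O(\nu^{-3})$, because $\rho_a\leq1/\chi\leq3/(2a)$.

For the second factor, put
\[
\ell_m=(m+1)\frac{P_{m+1}}{P_m}=\pi^2(d-m)\frac{I_{m+1}(0)}{I_m(0)}\quad\text{for }0\leq m<d,\qquad\ell_d=0.
\]
This sequence is non-increasing by the Khovanskii--Teissier inequalities, and its mean with respect to $(P_m)$ is $\nu$. The polynomial $h(x)=\int\kappa_1^m\exp(x\pi^2\kappa_1+\psi_{\LL})$ has non-negative coefficients, with $\ell_m=h'(1)/h(1)$ and $\ell_{m+1}=h''(1)/h'(1)$. Non-negativity of the variance gives $\ell_{m+1}\geq\ell_m-1$. Hence $\ell_{a-2}\geq\ell_m-|m-(a-2)|$ for all $m$. Averaging over $m$ and using \eqref{eq:poisson}, we obtain
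\[
\ell_{a-2}\geq\nu-|a-2-\nu|-\sqrt\nu\geq\frac\nu3.
\]
So the second factor in \eqref{eq:step} is at most $1-\ell_{a-1}/\ell_{a-2}\leq1/\ell_{a-2}\leq3/\nu$.

Therefore $\rho_a-\rho_{a-1}=O(\nu^{-2})$, and $r_a-r_{a-1}=a(a-1)(\rho_a-\rho_{a-1})+2(a-1)\rho_{a-1}=O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:concentration}]
Take $\delta\leq\frac14$. Then the numbers $s_m=s_m(\delta)$ of \eqref{eq:s} are non-negative and $s_1>\frac32$.

We first remove the classes $\kappa_m$ with $m\geq3$. Let $\Omega=\sum\sigma_m\kappa_m+\psi_{\LL}$, with all $\sigma_m\geq0$ and $\sigma_1\geq\frac32$. Then $\int\kappa_1e^\Omega$ is a polynomial in $\sigma_1$ with non-negative coefficients and degree at most $d$. By Lemma~\ref{lem:nef}(a),
\[
\int\kappa_me^\Omega\leq\chi^{1-m}\int\kappa_1^me^\Omega\leq\Big(\frac d{\chi\sigma_1}\Big)^{m-1}\int\kappa_1e^\Omega\leq\int\kappa_1e^\Omega.
\]
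So $\int e^\Omega$ does not decrease if we move weight continuously from $\kappa_m$ to $\kappa_1$. Put
\[
t=s_1-\pi^2+\sum_{m\geq3}s_m=\pi^2-3\delta+O(\delta^2),
\]
and note that $s_2=4\pi^2\delta+O(\delta^2)$. By Lemma~\ref{lem:powers}(a),
\[
H(\delta)\leq\int\exp(t\kappa_1+s_2\kappa_2+\omega)=\sum_{a,j}\frac{t^{a-2j}s_2^j\,I_a(j)}{(a-2j)!\,j!\,(d-a)!}\leq V\,\E\Big[\Big(\frac t{\pi^2}\Big)^a\exp\frac{s_2r_a}{t^2}\Big].
\]
Put $f(a)=(3a-4r_a)/\pi^2$, so that $\E f=\Phi/2$ by \eqref{eq:means}. Using \eqref{eq:crude}, then the Cauchy--Schwarz inequality and \eqref{eq:poisson}, we obtain
\begin{equation}\label{eq:Hf}
\frac{H(\delta)}V\leq\E\,e^{-\delta f(a)+O(\delta^2a)}\leq\big(\E\,e^{-2\delta f(a)}\big)^{1/2}e^{O(\delta^2\nu)}.
\end{equation}

By Lemma~\ref{lem:lipschitz}, $|f(a)-f(a_0)|\leq C|a-a_0|$ for an absolute constant $C$. For $|\theta|\leq1$, equation \eqref{eq:poisson} gives $\E e^{\theta(a-\nu)}\leq e^{\theta^2\nu}$. Since $(\nu-a_0)^2\leq\nu$, it follows that $\E\cosh\theta(a-a_0)\leq e^{2\theta^2\nu}$. Let $a'$ be an independent copy of $a$. For $2C|\theta|\leq1$, convexity and symmetry give
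\[
\E\,e^{\theta(f(a)-\E f)}\leq\E\cosh\theta\big(f(a)-f(a')\big)\leq\E\cosh2\theta\big(f(a)-f(a_0)\big)\leq e^{8C^2\theta^2\nu}.
\]
Taking $\theta=-2\delta$ and substituting into \eqref{eq:Hf} completes the proof.
\end{proof}

\section{Weil--Petersson volumes in the limit}\label{sec:limit}

Put $\pp^\lambda=\lambda^2*\pp^q$, so that $\lambda^{2d}V^q_{g,n}(\bb)=F(\LL;\pp^\lambda)$. Only the first entry of $\pp^\lambda$ differs from $\pp^{\mathrm{WP}}$ at order $\lambda$.

\begin{lemma}\label{lem:zeta}
For all $\lambda>0$,
\[
2\lambda-\frac{\lambda^2}3\leq p_1^{\mathrm{WP}}-p_1^\lambda\leq2\lambda,\qquad e^{-m\lambda^2/6}\,p_m^{\mathrm{WP}}\leq p_m^\lambda\leq p_m^{\mathrm{WP}}\quad\text{for }m\geq2.
\]
Moreover, $p_1^\lambda\leq p_1^{\mathrm{WP}}$ and $p_1^q\geq\sinh^{-2}(\lambda/2)$.
\end{lemma}

\begin{proof}
We have $\zeta_q(2m)=\sum_k(2\sinh\frac{k\lambda}2)^{-2m}$, which gives the last sentence. The function $u(x)=x^{-2}-(2\sinh\frac x2)^{-2}$ decreases from $\frac1{12}$ to $0$, by Lazarevi\'c's inequality $(\sinh x/x)^3>\cosh x$. Its integral over $(0,\infty)$ is $\frac12$. Comparing $p_1^{\mathrm{WP}}-p_1^\lambda=4\lambda^2\sum_{k\geq1}u(k\lambda)$ with this integral gives the first estimate.

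For $m\geq2$, use $1\leq\sinh x/x\leq e^{x^2/6}$ and Jensen's inequality to obtain
\[
1\geq\frac{p_m^\lambda}{p_m^{\mathrm{WP}}}\geq\sum_{k\geq1}\frac{k^{-2m}}{\zeta(2m)}e^{-mk^2\lambda^2/12}\geq\exp\Big(-\frac{m\lambda^2\zeta(2m-2)}{12\,\zeta(2m)}\Big)\geq e^{-m\lambda^2/6}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:top}]
The positivity statement is contained in Proposition~\ref{prop:positive}, and $\Phi\asymp D$ is part of Proposition~\ref{prop:size}. The case $(0,3)$ is trivial, so we exclude it. Implied constants may now depend on $\Lambda$.

We begin with the lower bounds. Let $\mu_m\geq0$ be the value of $p_m\partial_{p_m}\log F(\LL;\pp)$ at $\pp^{\mathrm{WP}}$. Then $\sum m\mu_m=\Delta$ and $\mu_1=p_1^{\mathrm{WP}}\Phi/2$. Since $F$ has non-negative coefficients, Jensen's inequality gives
\[
\log\frac{F(\LL;\pp^\lambda)}V\geq\sum_{m\geq1}\mu_m\log\frac{p_m^\lambda}{p_m^{\mathrm{WP}}}.
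\]
By Lemma~\ref{lem:zeta}, $p_1^\lambda$ is bounded away from $0$ for $\lambda\leq\Lambda$, and $\log(p_1^\lambda/p_1^{\mathrm{WP}})\geq-2\lambda/p_1^{\mathrm{WP}}-O(\lambda^2)$. The other logarithms are at least $-m\lambda^2/6$. Therefore
\begin{equation}\label{eq:lower}
\log\frac{F(\LL;\pp^\lambda)}V\geq-\lambda\Phi-O(\lambda^2\Delta).
\end{equation}
Also, $F(\LL;e*\pp^\lambda)\leq U(e)\leq Ve^{(e-1)\Delta}$, so $\log\big(F(\LL;e*\pp^\lambda)/F(\LL;\pp^\lambda)\big)=O(\Delta)$. Since $1/p_1^q=O(\lambda^2)$, Proposition~\ref{prop:sandwich} and homogeneity give
\[
\log R\geq\log\frac{F(\LL;\pp^\lambda)}V-O(\lambda^2\Delta)\geq-\lambda\Phi-O(\lambda^2\Delta).
\]

We turn to the upper bounds. Both $RV$ and $F(\LL;\pp^\lambda)$ are at most $F^+=F(\LL;\pp^\lambda+2\lambda^2\ee_1)$. For $\lambda\leq\log2$, Lemma~\ref{lem:zeta} gives
\begin{equation}\label{eq:upper}
F^+\leq H(\delta),\qquad\text{where }\ \delta=2\lambda-\tfrac73\lambda^2\in\big[\tfrac\lambda3,\tfrac37\big].
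\end{equation}
Let $\lambda_0=\min(\delta_0/2,\log2)$. For $\lambda\leq\lambda_0$, Proposition~\ref{prop:concentration} yields
\[
\log\frac{F^+}V\leq-\lambda\Phi+O(\lambda^2\Delta).
\]
For $\lambda_0\leq\lambda\leq\Lambda$, the same bound follows from $F^+\leq U(1+\Lambda^2)\leq Ve^{\Lambda^2\Delta}$ and $\Phi=O(\Delta)$.

Thus $\log R$ and $\log\big(\lambda^{2d}V^q_{g,n}(\bb)/V\big)$ are both equal to $-\lambda\Phi+O(\lambda^2\Delta)$. Since $\Delta\asymp\Phi\asymp D$, both theorems follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
The lower bound is Theorem~\ref{thm:main} with $\Lambda=\log2$. By Propositions~\ref{prop:size} and~\ref{prop:concentration}, there is an absolute $\delta_1>0$ such that $\log(H(\delta)/V)\leq-\delta\Phi/4$ for $0\leq\delta\leq\delta_1$. The function $H$ is non-increasing on $[0,p_1^{\mathrm{WP}}]$. So \eqref{eq:upper} gives $\log R\leq-\frac14\min(\lambda/3,\delta_1)\,\Phi\leq-c\lambda D$.
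\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
As in~\cite{do-nor09}, the relations \eqref{eq:pullback} give
\begin{equation}\label{eq:cone}
\Big(\frac1{L_0}\frac\partial{\partial L_0}\Big)^{m+1}V_{g,n+1}(L_0,\LL)\Big|_{L_0=2\pi\mathrm i}=V_{g,n}(\LL)\,\langle\kappa_m\rangle\qquad\text{for }m\geq0.
\end{equation}
For a fixed number of points and fixed $\kk$, the ratio $4^{|\kk|}A_g(\kk;\pp^{\mathrm{WP}})/A_g(\bm0;\pp^{\mathrm{WP}})$ lies in $[0,1]$ and tends to $1$ as $g\to\infty$~\cite{mir13,mir-zog}. Hence
\[
\frac{V_{g,n+1}(L_0,\LL)}{V_{g,n+1}(\bm0)}\longrightarrow\prod_{i=0}^n\frac{\sinh(L_i/2)}{L_i/2}
\]
locally uniformly on $\mathbb C^{n+1}$. For $m=0,1,2$, the operator in \eqref{eq:cone} sends $\sinh(L_0/2)/(L_0/2)$ to
\[
\frac1{4\pi^2},\qquad\frac3{16\pi^4},\qquad\frac{15-\pi^2}{64\pi^6}.
\]
Since $\kappa_0=\chi$, we obtain $\langle\kappa_1\rangle/\chi\to3/(4\pi^2)$ and $\langle\kappa_2\rangle/\chi\to(15-\pi^2)/(16\pi^4)$. So $\Phi/\chi\to(\pi^2-6)/(2\pi^2)$, and Theorem~\ref{thm:main} completes the proof.
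\end{proof}

\appendix

\section{Table of first corrections}

By \eqref{eq:cone}, $\Phi$ can be computed from Mirzakhani's polynomials. By \eqref{eq:Phi}, the product $\Phi V_{g,n}$ is also $\frac12\,\partial V^q_{g,n}/\partial\zeta_q(2)$, with each $\zeta_q(2m)$ then replaced by $\zeta(2m)$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l}
(g,n)&\Phi\,V_{g,n}(\LL)\\\hline
(0,4)&6\\
(0,5)&9(L_1^2+\cdots+L_5^2)+52\pi^2\\
(1,1)&\frac14\\
(1,2)&\frac14(L_1^2+L_2^2)+\frac{7\pi^2}6\\
(2,1)&\frac{29}{46080}L_1^6+\frac{359\pi^2}{11520}L_1^4+\frac{1117\pi^4}{2880}L_1^2+\frac{787\pi^6}{720}
\end{array}
\]

\end{document}
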